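\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}

\title[Dirichlet improvability by a single shear]{Dirichlet improvability with respect to \\ arbitrary norms by a single shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

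\begin{document}

\begin{abstract}
Kleinbock and Rao \cite{KR1} proved that badly approximable pairs are Dirichlet-improvable with respect to every norm on $\R^2$. Their proof combines a classification of the critical lattices of cylinders with dynamics on the space of lattices. We give a short elementary proof which needs neither: one explicit shear lengthens the empty cylinder determined by two consecutive best approximations. The same argument works in every dimension and bounds the size of the improvement from below.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a norm on $\R^n$, with associated distance $\dist_\nu$. For $\x\in\R^n$ and $t\ge1$ put
\[
\psi_\x(t):=\min_{q\in\Z,\ 1\le q\le t}\dist_\nu(q\x,\Z^n),
\]
and consider the quantities
\[
b_\nu(\x):=\liminf_{t\to\infty}\,t\psi_\x(t)^n,\qquad
c_\nu(\x):=\limsup_{t\to\infty}\,t\psi_\x(t)^n,\qquad
c_\nu:=\sup_{\x\in\R^n}c_\nu(\x).
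\]
By Dirichlet's theorem and the equivalence of norms, $c_\nu$ is finite. The sets of \textit{badly approximable} and of \textit{Dirichlet-improvable} vectors are
\[
\BA:=\{\x\in\R^n: b_\nu(\x)>0\}\quad\text{and}\quad
\DI_\nu:=\{\x\in\R^n: c_\nu(\x)<c_\nu\}.
\]
The first of them does not depend on $\nu$.

For the supremum norm the inclusion $\BA\subset\DI_\nu$ goes back to Davenport and Schmidt \cite{DS}. Akhunzhanov and Shatskov \cite{AS} showed that for the Euclidean norm on $\R^2$ the values $c_\nu(\x)$ fill the interval $[0,c_\nu]$, and Agin and Weiss \cite{AW} extended this to all norms and all $n\ge2$. Our subject is the following theorem of Kleinbock and Rao.

\begin{thm}[{\cite[Theorem 1.1]{KR1}}]\label{main}
Let $\nu$ be any norm on $\R^2$. Then $\BA\subset\DI_\nu$. Consequently, $\DI_\nu$ is hyperplane absolute winning.
\end{thm}

The proof in \cite{KR1} determines all critical lattices of the cylinder over the unit ball of $\nu$. It uses the work of Chalk and Rogers \cite{CR}, Mahler's theory of irreducible convex domains and, for parallelograms, the Haj\'os--Minkowski theorem. The result is then transferred to Diophantine approximation through Dani's correspondence, Mahler's compactness criterion and the ergodicity of a diagonal flow. The weighted version in \cite{KR3} rests on the same classification, and we know of no earlier proof that avoids it.

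We prove the following stronger statement directly.

\begin{thm}\label{gap}
Let $n\ge1$, let $\nu$ be any norm on $\R^n$, and let $\x\in\BA$. Then
\begin{equation}\label{eq:gap}
c_\nu(\x)\le c_\nu-\frac{b_\nu(\x)}{2^{n+1}}\left(\frac{b_\nu(\x)}{c_\nu}\right)^{1/n}.
\end{equation}
In particular, $\BA\subset\DI_\nu$.
\end{thm}

The inclusion in Theorem \ref{main} is the case $n=2$. The winning property follows just as in \cite{KR1}: the set $\BA$ is hyperplane absolute winning \cite[Theorem 2.5]{BFKRW}, and this property passes to supersets. Apart from Dirichlet's theorem, the proof of Theorem \ref{gap} uses only the Smith normal form, Baire's theorem and the existence of supporting hyperplanes.

The paper is arranged as follows. In \S\ref{lattices} we show that $c_\nu$ bounds the size of any cylinder free of nonzero points of a lattice of covolume one. This is known, and a reader willing to grant it needs only \S\ref{shear}. There we lengthen the empty cylinders of a badly approximable vector by a definite proportion, which gives \eqref{eq:gap}. We close with a remark on critical lattices and two questions.

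\section{A geometric restatement}\label{lattices}

We write points of $\R^{n+1}$ as $(\y,z)$ with $\y\in\R^n$, and call $z$ the \textit{height}. For $r,h>0$ let
\[
C(r,h):=\{(\y,z):\nu(\y)<r,\ |z|<h\}.
\]
A lattice $\Lambda\subset\R^{n+1}$ is \textit{$C(r,h)$-admissible} if $\Lambda\cap C(r,h)=\{0\}$. Its covolume is denoted by $d(\Lambda)$.

\begin{prop}\label{bound}
If $\Lambda$ is $C(r,h)$-admissible, then $r^nh\le c_\nu\, d(\Lambda)$.
\end{prop}

In \cite[\S2]{KR1} this is deduced from ergodicity; see also \cite{KR2, AW}. We follow instead an older idea of Davenport \cite{D} (see also Schmidt \cite{S}): choose a basis of the lattice whose first $n$ vectors are close to large multiples of the first $n$ coordinate vectors. The next lemma supplies such bases. A similar triangular device appears in \cite{SVC}.

\begin{lem}\label{line}
For every singular square matrix $S$ of size $n+1$ with integer entries there is $\gamma\in\GL_{n+1}(\Z)$ such that $\gamma+kS\in\GL_{n+1}(\Z)$ for all $k\in\Z$.
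\end{lem}

\begin{proof}
The Smith normal form of $S$ is a diagonal matrix whose last column is zero. Moving this column to the front gives a strictly upper triangular integer matrix $N$. Thus $S=\gamma_1N\gamma_2$ with $\gamma_1,\gamma_2\in\GL_{n+1}(\Z)$. For $\gamma:=\gamma_1\gamma_2$ we get $\gamma+kS=\gamma_1(I+kN)\gamma_2$, and $\det(I+kN)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Fix $c$ with $0<c<r^nh/d(\Lambda)$; we must show that $c_\nu\ge c$. Since $\psi_\x(t)$ is continuous in $\x$, the sets
\[
\Omega_j:=\{\x\in\R^n: t\psi_\x(t)^n>c\text{ for some }t>j\},\qquad j\in\N,
\]
are open. It suffices to prove that they are dense, for then Baire's theorem gives a point $\x$ lying in all of them, and $c_\nu(\x)\ge c$.

After decreasing $r$ and $h$ slightly, we may assume that $\Lambda$ has no nonzero point in the closure $K$ of $C(r,h)$. Then the set
\[
\mathcal G:=\{g\in\GL_{n+1}(\R): g\Z^{n+1}\cap K=\{0\},\ c\,|\det g|<r^nh\}
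\]
is nonempty. It is open because $K$ is compact, and membership of $g$ in it depends only on the lattice $g\Z^{n+1}$. Choose $g\in\mathcal G$ with rational entries.

Let $\va\in\Q^n$ and $P:=\left[\begin{smallmatrix}I&\va\\0&0\end{smallmatrix}\right]$. Choose $m\in\N$ such that the singular matrix $mg^{-1}P$ has integer entries, and let $\gamma$ be given for it by Lemma \ref{line}. From now on $k$ runs through large multiples of $m$. Then $g\gamma+kP=g(\gamma+kg^{-1}P)$ generates the same lattice as $g$. Writing $g\gamma=\left[\begin{smallmatrix}A&\vu\\ \vw&s\end{smallmatrix}\right]$ with $A$ of size $n\times n$, we have
\[
g\gamma+kP=
\begin{bmatrix}kI+A&k\va+\vu\\ \vw&s\end{bmatrix}
=\underbrace{\begin{bmatrix}I+A/k&0\\ \vw/k&1\end{bmatrix}}_{T_k}\,
\underbrace{\begin{bmatrix}kI&k\x_k\\0&\tau_k\end{bmatrix}}_{g_k},
\]
where $\x_k:=(I+A/k)^{-1}(\va+\vu/k)$ and $\tau_k:=s-\vw\x_k$. As $k\to\infty$, we have $\x_k\to\va$ and $T_k\to I$. Hence $T_k^{-1}g\in\mathcal G$ for large $k$. The matrix $g_k$ generates the same lattice as $T_k^{-1}g$, so $g_k\in\mathcal G$ as well.

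Put $t_k:=h/|\tau_k|$. The lattice $g_k\Z^{n+1}$ consists of the points $\big(k(q\x_k-\vp),\,q\tau_k\big)$ with $\vp\in\Z^n$ and $q\in\Z$. So the two conditions defining $\mathcal G$ give
\[
\psi_{\x_k}(t_k)>r/k\qquad\text{and}\qquad t_k>c\,(k/r)^n.
\]
Thus $t_k\to\infty$ and $t_k\psi_{\x_k}(t_k)^n>c$. For each $j$ it follows that $\x_k\in\Omega_j$ when $k$ is large. Hence the closure of $\Omega_j$ contains every $\va\in\Q^n$, as required.
\end{proof}

\section{Shearing a cylinder: the proof of Theorem \ref{gap}}\label{shear}

Vertical shears leave the lateral surface of an infinite cylinder in place. Chalk and Rogers \cite[Lemma 1]{CR}, and after them Kleinbock and Rao \cite[Lemma 3.3]{KR1}, use them to bring three lattice points onto the top of a cylinder. We use one to lift a single point off the top. This succeeds when the lattice has no nearly horizontal or nearly vertical vector of moderate length. That bad approximability excludes such vectors is also the mechanism behind \cite{DS} and \cite[\S5]{KR1}.

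\begin{lem}\label{lift}
Let $r,h,\delta>0$. Suppose that $\Lambda$ is admissible for both $C(r,h)$ and $C(2r,2\delta)$, and contains a point $(\y_0,h)$ with $\nu(\y_0)<r$. Then there is a $C(r,h')$-admissible lattice of covolume $d(\Lambda)$, where
\[
h':=h+\delta\,\nu(\y_0)/r.
\]
\end{lem}

\begin{proof}
Choose a linear functional $f$ on $\R^n$ with $|f|\le\nu$ and $f(\y_0)=\nu(\y_0)$. The shear
\[
L(\y,z):=\big(\y,\ z+\delta f(\y)/r\big)
\]
has determinant one. We claim that $L\Lambda$ is $C(r,h')$-admissible.

Since $L$ does not change $\y$, we need only consider nonzero points $(\y,z)\in\Lambda$ with $\nu(\y)<r$. These have $|z|\ge h$, and by symmetry we may assume that $z\ge h$. If $(\y,z)=(\y_0,h)$, its image has height exactly $h'$. Otherwise $(\y-\y_0,z-h)$ is a nonzero point of $\Lambda$ with $\nu(\y-\y_0)<2r$, so $z-h\ge2\delta$. The image of $(\y,z)$ then has height at least $z-\delta\ge h+\delta>h'$.
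\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Fix $\beta$ with $0<\beta<b_\nu(\x)$, and consider the lattice
\[
\Lambda_\x:=\{(q\x-\vp,\,q):\vp\in\Z^n,\ q\in\Z\},
\]
which has covolume one. The non-increasing function $\psi_\x$ is positive because $\x\in\BA$, and it tends to zero by Dirichlet's theorem. Choose $Q\ge1$ such that $q\psi_\x(q)^n\ge\beta$ for all $q>Q$. Let $\rho>0$ be smaller than $\psi_\x(Q)$ and than the norm of every nonzero vector of $\Z^n$. A nonzero point $(\y,z)\in\Lambda_\x$ with $\nu(\y)<\rho$ must have $|z|>Q$, and therefore
\begin{equation}\label{eq:bad}
|z|\,\nu(\y)^n\ge\beta\quad\text{for all nonzero $(\y,z)\in\Lambda_\x$ with $\nu(\y)<\rho$.}
\end{equation}

Let $t$ be so large that $r:=\psi_\x(t)<\rho/2$. Let $h$ be the least positive integer for which $\Lambda_\x$ contains a point $(\y_0,h)$ with $\nu(\y_0)<r$. It exists because $\psi_\x\to0$, and $h>t$ by the definition of $r$. By the minimality of $h$ and the inequality $r<\rho$, the lattice $\Lambda_\x$ is $C(r,h)$-admissible. By \eqref{eq:bad} it is also $C(2r,2\delta)$-admissible, where $2\delta:=\beta/(2r)^n$. Lemma \ref{lift} and Proposition \ref{bound} now give
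\begin{equation}\label{eq:key}
r^nh+\frac{\beta}{2^{n+1}}\cdot\frac{\nu(\y_0)}{r}\le c_\nu.
\end{equation}
In particular $r^nh\le c_\nu$. So \eqref{eq:bad}, applied to $(\y_0,h)$, yields
\[
\left(\frac{\nu(\y_0)}{r}\right)^n\ge\frac{\beta}{r^nh}\ge\frac{\beta}{c_\nu}.
\]
Substituting this into \eqref{eq:key}, we obtain
\[
t\psi_\x(t)^n<r^nh\le c_\nu-\frac{\beta}{2^{n+1}}\left(\frac{\beta}{c_\nu}\right)^{1/n}
\]
for all large $t$. Letting $t\to\infty$ and then $\beta\to b_\nu(\x)$ proves \eqref{eq:gap}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{gap}, which do not rely on the remarks below.

\begin{rem}
Call a lattice \textit{critical} if it has the least covolume among $C(1,1)$-admissible lattices. Lemma \ref{lift} shows, for every $n$, that a critical lattice $\Lambda$ contains either $(0,1)$ or a nonzero point $(\y,0)$ with $\nu(\y)<2$.

Indeed, a lattice of covolume $d(\Lambda)$ cannot be $C(1,h')$-admissible with $h'>1$, since it could then be compressed vertically. By discreteness, $\Lambda$ therefore contains a point $(\y_0,1)$ with $\nu(\y_0)<1$. If the second alternative fails, then $\Lambda$ is $C(2,2\delta)$-admissible for some $\delta>0$, and the lemma forces $\y_0=0$.

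For $n=2$ this recovers \cite[Proposition 5.1]{KR1}, which says that every critical lattice has a nonzero vertical or horizontal vector. It does not recover the full classification \cite[Theorem 3.1]{KR1}, which is of independent interest.
\end{rem}

\begin{rem}
For $n=1$ the exponent $1+1/n$ of $b_\nu(\x)$ in \eqref{eq:gap} cannot be lowered. Let $\nu$ be the absolute value, so that $c_\nu=1$, and let $\theta=[a;a,a,\dots]$. The standard formulas for convergents give $b_\nu(\theta)=\theta/(\theta^2+1)$ and $c_\nu(\theta)=\theta^2/(\theta^2+1)$. Hence $c_\nu-c_\nu(\theta)\sim b_\nu(\theta)^2$ as $a\to\infty$. What is the best exponent for a given norm when $n\ge2$?
\end{rem}

\begin{rem}
Lemma \ref{lift} uses the fact that the height is a single real number. Does the inclusion $\BA\subset\DI_\nu$ extend to matrices of arbitrary size, with arbitrary norms on the source and the target as in \cite{AW}? Some restriction of this kind on the shape of the body is needed, because the analogous inclusion fails for general norms on the ambient space of the lattices \cite{KR3}.
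\end{rem}

\end{document}
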